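\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sm}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\zp}{Z_{\infty}}
\newcommand{\lsw}{\lambda_{\rm SW}}
\newcommand{\ba}{\mathbf a}
\newcommand{\spinc}{spin$^c$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

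\title[Spectral sets and invariants of Inoue surfaces]{On the spectral sets and Seiberg--Witten invariants of Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the spectral set of the chiral Dirac operator on an Inoue surface $S_M$, with the Tricerri metric and the canonical \spinc\ structure, consists of exactly two points. It was previously known only inside an annulus. We prove that the periodic eta-invariant vanishes, calculate the associated end-periodic index, and evaluate the invariant $\lsw$ of Mrowka, Ruberman, and Saveliev for $S_M$ and all other $3$-torus bundles over the circle with hyperbolic monodromy. For the Inoue surfaces $S^{\pm}$, the spectral set turns out to be infinite, and we describe the absolute values of all its points.
\end{abstract}
\maketitle

\section{Introduction}
The compact complex surfaces discovered by Inoue \cite{I} have $b_1=1$ and $b_2=0$ and come in three families, $S_M$, $S^+$, and $S^-$. A surface $X$ of the first family is a $3$-torus bundle over the circle whose monodromy $M\in SL(3,\Z)$ has eigenvalues $\alpha>1$ and $\beta\ne\bar\beta$. Its natural metric, the Tricerri metric \cite{Tr}, does not lift to a product metric on the infinite cyclic cover. This makes $X$ a test case for the index theory of end-periodic operators \cite{T,MRS2} and for the Seiberg--Witten invariant $\lsw$ of \cite{MRS1}.

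Let $\D^{\pm}(X)$ be the chiral Dirac operators of the Tricerri metric and the canonical \spinc\ structure, with the Chern connection on the determinant line. Let $f:X\to\R/\Z$ be the bundle projection of Section \ref{S:def}. The spectral set of $\D^+(X)$ consists of the points $z\in\C^*$ at which
\[
\D^+_z=\D^+(X)-\ln z\cdot df
\]
is not invertible. That of $\D^-(X)$ is its image under $z\mapsto1/\bar z$. We call a spectral point simple if $(\D^+_z)^{-1}$ has a first order pole there with residue of rank one.

Ruberman and Saveliev \cite{RS} proved that $\alpha^{1/4}$ and $\alpha^{1/4}\beta$ are the only spectral points in the annulus $\alpha^{-1/4}\le|z|\le\alpha^{1/4}$; see also \cite[Section 6.4]{MRS2}. They left open the rest of the spectral set, the periodic eta-invariant $\eta(X)$ with the associated index, and the value of $\lsw(X)$. Our first three theorems answer these questions.

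\begin{theorem}\label{T:spec}
Let $X$ be an Inoue surface of type $S_M$. The spectral set of $\D^+(X)$ in all of $\C^*$ is $\{\alpha^{1/4},\,\alpha^{1/4}\beta\}$, and both points are simple. If $\D^+(X)$ is twisted by a flat unitary line bundle with non-trivial holonomy on the fiber, the spectral set is empty.
\end{theorem}

Let $\zp$ be an end-periodic \spinc\ manifold with end modeled on $X$. It is the union of a compact manifold $Z$, bounded by a fiber, and the part $f\ge0$ of the infinite cyclic cover. Write $\ind_\delta$ for the index of an operator $L^2_{1,\delta}\to L^2_\delta$, where $L^2_{k,\delta}=e^{-\delta f}L^2_k$. Write $c_1(Z)^2$ for the square of any lift to $H^2(Z,\p Z;\R)$ of the first Chern class of the determinant line.

\begin{theorem}\label{T:eta}
If $X$ is of type $S_M$ then $\eta(X)=0$. The operator $\D^+(\zp)$ is Fredholm for all weights except $\delta=\pm\frac14\ln\alpha$, and
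\[
\ind_\delta\D^+(\zp)=\frac{c_1(Z)^2-\sign Z}{8}+
\begin{cases}
\phantom{-}1,&\delta<-\frac14\ln\alpha,\\
\phantom{-}0,&|\delta|<\frac14\ln\alpha,\\
-1,&\delta>\frac14\ln\alpha.
\end{cases}
\]
\end{theorem}

The invariant $\lsw$ is defined for any spin rational homology $S^1\times S^3$ with an orientation and a homology orientation \cite{MRS1,LRS}. We calculate it for the mapping torus $X_M$ of every hyperbolic matrix $M\in SL(3,\Z)$, that is, every matrix without eigenvalues on the unit circle.

\begin{theorem}\label{T:sw}
Let $M\in SL(3,\Z)$ be hyperbolic. Give $X_M$ either orientation and the homology orientation $[df]$. Then
\[
\lsw(X_M)=\sign\det(I-M)
\]
if the spin structure restricts to the Lie group spin structure on the fiber, and $\lsw(X_M)=0$ otherwise. For an Inoue surface $S_M$ these values are $-1$ and $0$.
\end{theorem}

\begin{remark}
The manifold $X_M$ is an integral homology $S^1\times S^3$ exactly when $\det(I-M)=\pm1$. These are the manifolds of Cappell and Shaneson \cite{CS}. Only the Lie group spin structure occurs on their fibers, so $\lsw(X_M)=\det(I-M)$. The parity of this number was known, since $\lsw$ reduces modulo two to the Rohlin invariant \cite{MRS1}.
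\end{remark}

Finally, we turn to the other two families, which are bundles of Heisenberg nilmanifolds. We assume that the continuous parameter of $S^+$ is real, so that Tricerri's locally conformal K\"ahler metric is defined. These surfaces determine numbers $\alpha>1$ and $\kappa>0$, recalled in Section \ref{S:pm}.

\begin{theorem}\label{T:pm}
Let $X$ be of type $S^+$ or $S^-$. The absolute values of the spectral points of $\D^+(X)$ are exactly $\alpha^{1/4}$, $\alpha^{-3/4}$, and $\alpha^{1/4\pm\nu}$, where $\nu>0$ and $\nu^2$ is an eigenvalue of the Sturm--Liouville problem
\begin{equation}\label{E:SL}
-\big((1+y^2)G'\big)'+\Big(k^2(1+y^2)-ky-\frac14\Big)G=\frac{\nu^2\,G}{1+y^2}
\end{equation}
on the real line, for some positive integer multiple $k$ of $2\pi/\kappa$. All of these eigenvalues exceed $1/4$. The spectral set is infinite, and its only point in the annulus $\alpha^{-1/4}\le|z|\le\alpha^{1/4}$ is $\alpha^{1/4}$.
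\end{theorem}

We do not calculate $\eta$ or $\lsw$ for $S^\pm$.

The Fourier expansion along the fibers and the two points of Theorem \ref{T:spec} come from \cite{RS}. What removes the restriction on $|z|$ is that the non-constant Fourier modes of a solution decay faster than any exponential, while a certain quadratic expression in them is monotone. Holt and Zhang \cite{HZ} similarly reduce harmonic forms on the Kodaira--Thurston manifold to Schwartz solutions of ordinary differential equations.

For Theorem \ref{T:sw} we shrink the fibers. F.~Lin \cite{L} used small fibers to study monopoles on Solv $3$-manifolds. The closest work is that of Kang, Park, and Taniguchi \cite{KPT}, who stretch the base of a Cappell--Shaneson mapping torus to make all real monopoles constant, and thereby compute a real Bauer--Furuta degree. Our Lemma \ref{L:collapse} rests on the same idea. Beyond it, we need to solve the perturbed equations, evaluate the end-periodic correction term, and determine a sign.

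\section{Inoue surfaces and torus bundles}\label{S:def}
Let $M\in SL(3,\Z)$ be hyperbolic. Its characteristic polynomial has no rational roots, hence is irreducible. Either $M$ has one positive eigenvalue, which we call $\alpha$, or it has three, and we let $\alpha$ be the one which is alone on its side of $1$. Put $T=|\ln\alpha|$. In suitable linear coordinates on $\R^3$, the lattice $\Z^3$ becomes a lattice $\Lambda$ and $M$ becomes
\[
A=R\,e^{TL},\qquad L=\diag(l_1,l_2,l_3),\qquad l_1=\sign\ln\alpha.
\]
Here $L$ is invertible and traceless, and $R$ is a rotation about the first axis, through an angle $\theta\in[0,2\pi)$, which commutes with $L$. We have $\theta=0$ only when all the eigenvalues are positive, and then $l_2l_3>0$. In all cases,
\begin{equation}\label{E:det}
\sign\det(I-M)=-l_1.
\end{equation}

The manifold $X=X_M$ is the quotient of $\R\times(\R^3/\Lambda)$ by the map $g_0(t,x)=(t+T,Ax)$. It has the rational homology of $S^1\times S^3$. We put $f=t/T$ and use the metric
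\[
g=dt^2+(e^1)^2+(e^2)^2+(e^3)^2,\qquad e^j=e^{-l_jt}dx_j.
\]
The dual frame $E_j=e^{l_jt}\,\p/\p x_j$ is rotated by $R$ under $g_0$. The map $x\mapsto-x$ is an orientation reversing isometry which preserves $f$ and each spin structure, so the choice of orientation does not affect $\lsw$.

If $\alpha>1$ and $\beta$ is not real, take $\theta=\arg\beta$ and $L=\diag(1,-\frac12,-\frac12)$. The coordinates $w=x_1+ie^t$ and $v=x_2+ix_3$ turn $g_0$ into $(w,v)\mapsto(\alpha w,\beta v)$, and $g$ into the Tricerri metric $|dw|^2/(\Im w)^2+\Im w\,|dv|^2$. This is the Inoue surface $S_M$, up to a transposition of $M$ which affects nothing below.

Introduce the matrices
\[
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
Fix $c\in\R$, $\zeta\in U(1)$, and an $A$--invariant character $\chi:\Lambda\to U(1)$. By a spinor we mean a function $\psi:\R\times\R^3\to\C^2$ such that
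\begin{equation}\label{E:bc}
\psi(t,x+m)=\chi(m)\,\psi(t,x)\quad(m\in\Lambda),\qquad
\psi\circ g_0=\zeta\,e^{-i\theta\sigma_1/2}\,\psi.
\end{equation}
Spinors are acted on by the operator
\begin{equation}\label{E:P}
P=\p_t+D_t,\qquad D_t=-i\sum_{j=1}^3\sigma_jE_j+c\,\sigma_1.
\end{equation}

The fibers are flat and minimal, and our frame is parallel in the $t$ direction. Therefore, by \cite{BGM}, $P$ is the chiral spin Dirac operator $\D^+$ twisted by a flat line bundle and the connection form $ic\,e^1$. Here we orient $X$ suitably and identify $\Sm^+$ with $\Sm^-$ by Clifford multiplication by $dt$. Under this identification,
\[
\D^-=P^*=-\p_t+D_t,\qquad \D^+_z=P-T^{-1}\ln z.
\]
The spin structures correspond to $c=0$, $\zeta=\pm1$, and $\chi^2=1$. Those with $\chi=1$ restrict to the Lie group spin structure on the fiber.

\section{Reduction to the Dirac--Dolbeault operator}\label{S:dolb}
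We need to find the canonical Dirac operator of $S_M$ among the operators \eqref{E:P}. The forms $\varphi^1=e^1+i\,dt$ and $\varphi^2=e^2+ie^3$ are orthogonal $(1,0)$--forms of equal length, and the K\"ahler form satisfies $d\omega=dt\wedge\omega$. For such a metric, Gauduchon's formula (\cite[page 283]{G}, \cite[Section 3]{RS}) reads
\begin{equation}\label{E:gaud}
\D^-+\tfrac14\,dt\cdot\;=\;\sqrt2\,(\bar\p\oplus\bar\p^*)\quad\text{on }\ \Omega^{0,1}(X).
\end{equation}
The vector fields $\p_t$ and $E_j$ are divergence free, $\bar\p\bar\varphi^1=0$, and $\bar\p\bar\varphi^2=ic\,\bar\varphi^1\wedge\bar\varphi^2$ with $c=1/4$. Hence $\bar\p\oplus\bar\p^*$ annihilates $\psi_1\bar\varphi^1+\psi_2\bar\varphi^2$ if and only if
\begin{equation}\label{E:sys}
\begin{aligned}
(E_1+i\p_t+2ic)\,\psi_2-(E_2+iE_3)\,\psi_1&=0,\\
(E_1-i\p_t)\,\psi_1+(E_2-iE_3)\,\psi_2&=0.
\end{aligned}
\end{equation}
Solved for the $t$--derivatives, this system is $(\p_t+c-D_t)\psi=0$. Since $dt$ acts on $\Sm^-$ as $-1$, formula \eqref{E:gaud} gives $\D^-=-\p_t+D_t$. We also have $g_0^*\bar\varphi^1=\bar\varphi^1$ and $g_0^*\bar\varphi^2=e^{-i\theta}\bar\varphi^2$. Thus the canonical operator corresponds to
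\begin{equation}\label{E:can}
c=1/4,\qquad\chi=1,\qquad\zeta=e^{i\theta/2}.
\end{equation}

\section{Fourier analysis}\label{S:fourier}
Expand a spinor as $\sum\psi_\xi(t)\,e^{i\xi\cdot x}$ over the frequencies $\xi\in\R^3$ satisfying $e^{i\xi\cdot m}=\chi(m)$ for all $m\in\Lambda$. Zero is a frequency only if $\chi=1$.

\begin{lemma}\label{L:irr}
If $\xi$ is a non-zero frequency then $(\xi_2,\xi_3)\ne(0,0)$, and $|e^{tL}\xi|$ grows exponentially as $t\to\infty$ and as $t\to-\infty$.
\end{lemma}

\begin{proof}
The character $\chi$ has finite order because it is trivial on $(A-I)\Lambda$. So $\xi/2\pi$ is rational with respect to the dual lattice. Since the characteristic polynomial is irreducible, the orbit of $\xi$ under the transpose of $A$ spans $\R^3$. Therefore $\xi$ lies in none of the proper invariant subspaces $\{\xi_2=\xi_3=0\}$, $\{\xi_j=0\text{ whenever }l_j>0\}$, and $\{\xi_j=0\text{ whenever }l_j<0\}$.
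\end{proof}

\begin{proposition}\label{P:spec}
The spectral set of $P$ is empty if $\chi\ne1$. If $\chi=1$, it consists of the points
\[
z_\pm=\zeta\,e^{\pm(cT-i\theta/2)},
\]
which are simple whenever they are distinct.
\end{proposition}

\begin{proof}
The kernel of $\D^+_z$ is identified with the space of smooth solutions of $P\psi=0$ which satisfy \eqref{E:bc} with $\zeta$ replaced by $\zeta/z$. Let $\psi$ be such a solution and $\xi\ne0$. The operator $\sum E_j^2$ commutes with $g_0^*$, so each function $(\sum E_j^2)^N\psi$ is bounded by a multiple of $|z|^{-t/T}$. Taking Fourier coefficients, we obtain
\[
|e^{tL}\xi|^{2N}\,|\psi_\xi(t)|\le C_N\,|z|^{-t/T}\quad\text{for all $N$ and $t$}.
\]
By Lemma \ref{L:irr}, $\psi_\xi(t)\to0$ as $t\to\pm\infty$, whatever the value of $z$.

Now choose $j\in\{2,3\}$ with $\xi_j\ne0$. The coefficient $\psi_\xi$ solves
\[
\psi_\xi'=-\Big(\sum_k\xi_ke^{l_kt}\sigma_k+c\,\sigma_1\Big)\psi_\xi.
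\]
The matrices $\sigma_k$ are Hermitian, anticommute, and square to one, so
\[
\frac{d}{dt}\langle\sigma_j\psi_\xi,\psi_\xi\rangle=-2\,\xi_je^{l_jt}\,|\psi_\xi|^2.
\]
The function $\langle\sigma_j\psi_\xi,\psi_\xi\rangle$ is thus monotone and tends to zero at both ends. It is identically zero, and hence so is $\psi_\xi$.

It follows that all generalized eigenvectors of $P$ are constant along the fibers, and there are none if $\chi\ne1$. On such spinors $P$ is the normal operator $\p_t+c\sigma_1$. The solutions $(e^{-ct},0)$ and $(0,e^{ct})$ give the points $z_+$ and $z_-$.
\end{proof}

For the parameters \eqref{E:can} we have $z_+=\alpha^{1/4}$ and $z_-=\alpha^{-1/4}e^{i\theta}=\alpha^{1/4}\beta$. Twisting by a flat unitary line bundle changes only $\chi$ and $\zeta$. This proves Theorem \ref{T:spec}.

\section{The periodic eta-invariant}\label{S:eta}
We use three results about end-periodic Dirac operators. First, $\D^+(\zp)$ is Fredholm for the weight $\delta$ if and only if there are no spectral points on the circle $|z|=e^\delta$ \cite[Lemma 4.3]{T}. Second, if $\delta<\delta'$ are two such weights and the spectral points in between are simple, then
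\begin{equation}\label{E:jump}
\ind_\delta-\ind_{\delta'}=\#\{\text{spectral points with }e^\delta<|z|<e^{\delta'}\};
\end{equation}
see \cite[Section 6]{MRS1}. By excision, the left hand side depends only on the operator over the end. Third, let $\mathbf I$ be the local index form and $d\gamma=\mathbf I$ on $X$. In the Fredholm case, \cite[Theorem A]{MRS2} states that
\begin{gather*}
\ind_0\D^+(\zp)=\int_Z\mathbf I-\int_{\p Z}\gamma+\int_Xdf\wedge\gamma-\frac12\,\eta(X),\\
\eta(X)=\frac1{\pi i}\int_0^\infty\oint_{|z|=1}\Tr\big(df\cdot\D^+_ze^{-r\D^-_z\D^+_z}\big)\,\frac{dz}z\,dr.
\end{gather*}

\begin{proposition}\label{P:eta}
Let $\D^+$ be the operator \eqref{E:P} on $X_M$ with $c\ne0$ or $\chi\ne1$. Then $\eta(X_M)=0$ and $\ind_0\D^+(\zp)=(c_1(Z)^2-\sign Z)/8$.
\end{proposition}

\begin{proof}
The operator is Fredholm by Proposition \ref{P:spec}. Let $F(\zeta)$ be the trace of $Pe^{-rP^*P}$ on the spinors \eqref{E:bc}. Replacing $\D^+$ by $\D^+_z$ with $|z|=1$ amounts to replacing $\zeta$ by $\zeta/z$. So the inner integral in $\eta(X)$ is a multiple of the average of $F$ over the unit circle.

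The anti-unitary map $\jmath\psi=\sigma_3\bar\psi$ anticommutes with every $\sigma_j$ and commutes with $e^{-i\theta\sigma_1/2}$. Put $J\psi(t,x)=\jmath\psi(t,-x)$. Then $J$ preserves $\chi$, replaces $\zeta$ by $\bar\zeta$, and satisfies $JD_tJ^{-1}=-D_t$. Hence $JPJ^{-1}=-P^*$. Since $P^*e^{-rPP^*}$ is the adjoint of $Pe^{-rP^*P}$, it follows that $F(\bar\zeta)=-F(\zeta)$. The average vanishes for each $r$, and $\eta(X)=0$.

Next, $\mathbf I=c_1^2/8-p_1/24$. Consider any metric $dt^2+h_t$ with translation invariant metrics $h_t$ on the fibers. Its form $p_1$ is translation invariant and is preserved by the orientation reversing isometry $x\mapsto-x$, so it vanishes pointwise. The form $c_1$ is a multiple of $dt\wedge dx_1$, so its square vanishes, even if $c$ is allowed to depend on $t$. We can therefore take $\gamma=0$. Without changing $\int_Z\mathbf I$, we can also attach to $Z$ a collar along which the metric becomes a product and the connection on the determinant line becomes flat.

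Then $\int_Zc_1^2=c_1(Z)^2$. The signature operator on a flat torus has zero eta-invariant, again by the symmetry $x\mapsto-x$, so $\int_Zp_1=3\sign Z$ by \cite{APS}.
\end{proof}

Theorem \ref{T:eta} follows from Proposition \ref{P:eta}, Theorem \ref{T:spec}, and \eqref{E:jump}.

\section{The Seiberg--Witten equations}\label{S:sw}
In this section and the next, $P$ is the spin Dirac operator, so that $c=0$ in \eqref{E:P}. We take $\zeta=1$, since the sign of $\zeta$ does not change the \spinc\ structure. For a real $1$-form $a=a_0\,dt+\sum a_je^j$, write
\[
\ba=(a_1,a_2,a_3),\qquad\hat a=ia_0+\sum a_j\sigma_j.
\]
Given a real $1$-form $b$, the perturbed Seiberg--Witten equations are
\begin{equation}\label{E:sw}
(P+\hat a)\,\psi=0,\qquad i\,d^+(a-b)=\tau(\psi),
\end{equation}
where $\tau$ is the usual quadratic map. Let $\M(b)$ be the moduli space of irreducible solutions. Call $b$ regular if $\M(b)$ is cut out transversally and $P+\hat b$ has no spectral points on the unit circle. According to \cite[Theorem A]{MRS1} and \cite[Section 2.1]{LRS}, the number
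\[
\lsw(X)=\#\M(b)-w(b),\qquad w(b)=\ind_0\big(\D^+(\zp)+ib\big)+\tfrac18\sign Z,
\]
is independent of the metric and the regular perturbation. Here $Z$ is spin and the end runs in the direction of increasing $f$. Adding a closed form to $b$ changes neither term, so we need not require $b$ to be co-exact.

We first use $b=c\,e^1$, for which $P+\hat b$ is the operator \eqref{E:P}. By Proposition \ref{P:eta},
\begin{equation}\label{E:w0}
w(c\,e^1)=0\quad\text{for }c\ne0.
\end{equation}

Let $\Pi$ be the operator which averages the components of forms and spinors over the fibers; on spinors, $\Pi=0$ if $\chi\ne1$. It commutes with $P$, $d^*$, and $d^+$. Put $s(\psi)=(\langle\sigma_j\psi,\psi\rangle)_{j=1,2,3}$, so that $|s(\psi)|=|\psi|^2$. After rescaling $\psi$ by a universal constant, the average of the second equation in \eqref{E:sw} is
\begin{equation}\label{E:avg}
(\p_t-L)\,\Pi(\ba-\mathbf b)=-\Pi\,s(\psi).
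\end{equation}
The term with $L$ comes from $de^j=-l_j\,dt\wedge e^j$. The sign on the right is that of the downward gradient flow of the Chern--Simons--Dirac functional \cite[Section 4]{KM}.

We now replace $\Lambda$ by $\ep\Lambda$. This changes neither the smooth manifold $X$ nor the local geometry of $g$.

\begin{lemma}\label{L:collapse}
Fix $c\in\R$ and $b=c\,e^1$. For all sufficiently small $\ep$, every solution of \eqref{E:sw} is gauge equivalent to one with $a=\Pi a$ and $\psi=\Pi\psi$.
\end{lemma}

\begin{proof}
Constants $C$ are independent of $\ep$, and $\|\cdot\|$ is the $L^2$ norm. Let $Q$ be $P$ or $d^*\oplus d^+$, and let $\Pi\gamma=0$. The curvature and the connection coefficients in our frame do not depend on $\ep$, so the Weitzenb\"ock formula gives $\sum\|E_j\gamma\|^2\le C(\|Q\gamma\|^2+\|\gamma\|^2)$. Expansion in Fourier series gives $\|\gamma\|^2\le C\ep^2\sum\|E_j\gamma\|^2$. Hence, for small $\ep$,
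\begin{equation}\label{E:gap}
\|\gamma\|\le C\ep\,\|Q\gamma\|.
\end{equation}

The standard maximum principle bounds $|\psi|$ in terms of the scalar curvature and $|d^+b|$, so $\sup|\psi|\le C$. Choose a gauge with $d^*a=0$. Then $\Pi a_0$ is constant, and we may assume that it lies in $[0,2\pi/T]$. A bounded solution of $y'-l_jy=h$ on $\R$ satisfies $\sup|y|\le\sup|h|/|l_j|$. Thus \eqref{E:avg} implies $\sup|\Pi a|\le C$.

The components $a^\perp=(1-\Pi)a$ and $\psi^\perp=(1-\Pi)\psi$ satisfy $d^*a^\perp=0$ and
\[
P\psi^\perp=-(1-\Pi)\big(\widehat{a^\perp}\,\psi+\widehat{\Pi a}\,\psi^\perp\big),\qquad
i\,d^+a^\perp=(1-\Pi)\big(\tau(\psi)-\tau(\Pi\psi)\big).
\]
Both right hand sides have norm at most $C(\|a^\perp\|+\|\psi^\perp\|)$. By \eqref{E:gap}, $a^\perp$ and $\psi^\perp$ vanish when $\ep$ is small.
\end{proof}

If $\chi\ne1$, the lemma shows that $\M(c\,e^1)$ is empty. Together with \eqref{E:w0}, this gives $\lsw(X)=0$. From now on we assume that $\chi=1$.

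\begin{lemma}\label{L:ode}
Let $\rho>0$ be a smooth $T$--periodic function. Suppose that $y,\ba:\R\to\R^3$ satisfy $y(t+T)=Ry(t)$ and
\[
y'=-2\rho\,\ba,\qquad\ba'=L\ba-y.
\]
Then $y=\ba=0$.
\end{lemma}

\begin{proof}
Since $R$ commutes with $L$, we may project to an eigenspace of $L$ and assume that $L$ is a scalar. The function $|y|^2$ is periodic and has derivative $-4\rho\,y\cdot\ba$. At its maximum, $y\cdot\ba=0$ and
\[
0\ge(|y|^2)''=4\rho\,(2\rho|\ba|^2+|y|^2).
\]
So the maximum is zero.
\end{proof}

\begin{proposition}\label{P:one}
Fix $c$ and let $\ep$ be sufficiently small. If $c=0$ then $\M(c\,e^1)$ is empty. If $c\ne0$ then $c\,e^1$ is regular and $\M(c\,e^1)$ is a single point.
\end{proposition}

\begin{proof}
By Lemma \ref{L:collapse}, we may assume that an irreducible solution depends only on $t$ and that $a_0$ is constant. The spinor solves the linear equation $\psi'=-\hat a\psi$, so $\rho=|\psi|^2$ never vanishes and $s(\psi)'=-2\rho\,\ba$. By \eqref{E:avg}, Lemma \ref{L:ode} applies to $y=s(\psi)+(cl_1,0,0)$. Therefore,
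\[
\ba=0,\qquad s(\psi)=(-cl_1,0,0).
\]
This is impossible if $c=0$. If $c\ne0$, it says that $\psi=e^{-ia_0t}\psi(0)$, where $\psi(0)$ has prescribed length and lies in a prescribed eigenline of $\sigma_1$. Condition \eqref{E:bc} determines $a_0$ modulo $2\pi/T$. So there is exactly one solution up to gauge.

Let $\LL_1$ be the linearization at this solution, including the gauge fixing condition. Put $\LL_0=(d^*\oplus d^+)\oplus(P+\hat a)$ and $\LL_\lambda=(1-\lambda)\LL_0+\lambda\LL_1$ for $0\le\lambda\le1$. These operators commute with $\Pi$. They have index zero on $X$, and also on $\im\Pi$, where they are ordinary differential operators on a circle. They differ from $(d^*\oplus d^+)\oplus P$ by zero order terms bounded independently of $\ep$. By \eqref{E:gap}, they are all invertible on $\ker\Pi$.

Suppose that $(\dot a,\dot\psi)\in\im\Pi$ is annihilated by $\LL_1$, and let $\dot s$ be the corresponding variation of $s(\psi)$. Since $\ba=0$, we have $\dot s'=-2\rho\,\dot\ba$ and $\dot\ba'=L\dot\ba-\dot s$. Lemma \ref{L:ode} gives $\dot s=\dot\ba=0$. Hence $\dot\psi=ih\psi$ for a real periodic function $h$, and the Dirac equation gives $\dot a_0=-h'$. This is an infinitesimal gauge transformation, so it vanishes by the gauge fixing condition. Thus $\LL_1$ is invertible. Finally, there are no spectral points on the unit circle by Proposition \ref{P:spec}.
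\end{proof}

By \eqref{E:w0}, $\lsw(X)$ is the sign of this monopole. In view of \eqref{E:det}, Theorem \ref{T:sw} will follow once we show that $\lsw(X)=-l_1$.

\section{The sign of the monopole}\label{S:sign}
Assume first that $\theta\ne0$, which covers the Inoue surfaces. We will find a regular perturbation with empty moduli space, so that only the correction term contributes. Fix $\ep$ so small that $\M(0)$ is empty. By Proposition \ref{P:spec}, the eigenvalues of $P$ modulo $(2\pi i/T)\Z$ are $\mu_\pm=\mp i\theta/2T$. They are algebraically simple, with eigenvectors
\[
u_+=(e^{\mu_+t},0),\qquad u_-=(0,e^{\mu_-t}),
\]
and $P^*u_\pm=\bar\mu_\pm u_\pm$. Given $b$ and a small real $\lambda$, let $\mu_\pm(\lambda)$ be the nearby eigenvalues of $P+\lambda\hat b$. They are analytic in $\lambda$, as are suitably normalized eigenvectors \cite{K}. The corresponding spectral points $e^{T\mu_\pm(\lambda)}$ are the only ones in any fixed compact annulus once $\lambda$ is small enough.

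\begin{lemma}\label{L:push}
There is a form $b$ such that $l_1\Re\mu_\pm(\lambda)>0$ for both signs and all small $\lambda\ne0$.
\end{lemma}

\begin{proof}
Choose a frequency $\xi$ with $l_1\xi_1>0$. On this frequency,
\[
D_t=\begin{pmatrix}p&\bar q\\q&-p\end{pmatrix},\qquad p=\xi_1e^{l_1t},\qquad q=\xi_2e^{l_2t}+i\xi_3e^{l_3t},
\]
and $q$ never vanishes by Lemma \ref{L:irr}. Take a non-zero function $\gamma_1\in C_0^\infty(0,T)$, put $\gamma_2=-(\gamma_1'+p\gamma_1)/\bar q$, and define a spinor on $X$ by
\[
\gamma=e^{\mu_+t+i\xi\cdot x}\,(\gamma_1,\gamma_2),\qquad0\le t\le T.
\]
The first component of $(P-\mu_+)\gamma$ vanishes. Hence $(P-\mu_+)\gamma=\hat bu_+$ for a unique real form $b=b_2e^2+b_3e^3$. The endomorphism $\hat b$ is self-adjoint, and $\Pi b=0$.

Pointwise, $\langle D_t\gamma,\gamma\rangle=-p|\gamma|^2-(|\gamma_1|^2)'$. Since $\p_t-\mu_+$ is skew-adjoint, it follows that
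\[
\Re\langle\gamma,\hat bu_+\rangle_{L^2}=-\int_Xp\,|\gamma|^2.
\]
We have $\langle u_+,\hat bu_+\rangle_{L^2}=0$, so the eigenvector for $\mu_+(\lambda)$ can be normalized as $u_+-\lambda\gamma+O(\lambda^2)$. Pairing the eigenvalue equation with $u_+$ gives
\[
\Re\mu_+(\lambda)=\lambda^2\,\|u_+\|^{-2}\int_Xp\,|\gamma|^2+O(\lambda^3),
\]
which has the sign of $l_1$. The anti-linear map $\jmath$ of Section \ref{S:eta} commutes with $P$ and anticommutes with $\hat b$. Therefore $\mu_-(\lambda)=\overline{\mu_+(-\lambda)}$, which settles the other sign.
\end{proof}

\begin{proposition}\label{P:empty}
For this $b$ and all small $\lambda\ne0$, the space $\M(\lambda b)$ is empty and $w(\lambda b)=l_1$.
\end{proposition}

\begin{proof}
For a spinor $u$, let $K(u)$ be the unique co-closed $1$-form orthogonal to $dt$ with $i\,d^+K(u)=\tau(u)$. It exists because $b_2(X)=0$. By \eqref{E:avg}, $K(u_\pm)=\pm l_1e^1$, hence
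\begin{equation}\label{E:K}
\widehat{K(u_\pm)}\,u_\pm=l_1u_\pm.
\end{equation}

Suppose that there are irreducible solutions $(a_n,\psi_n)$ for a sequence of non-zero $\lambda_n\to0$. Write $\psi_n=\sqrt{r_n}\,u_n$ with $\|u_n\|=\|u_\pm\|$. In a suitable gauge, $a_n=\lambda_nb+h_n\,dt+r_nK(u_n)$ with bounded constants $h_n$, and
\begin{equation}\label{E:un}
\big(P+\lambda_n\hat b+ih_n+r_n\widehat{K(u_n)}\big)\,u_n=0.
\end{equation}
The uniform bound on $\psi_n$ and elliptic bootstrapping give a subsequence along which $r_n$, $h_n$, and $u_n$ converge smoothly. Since $\M(0)$ is empty, $r_n\to0$. The limit of $u_n$ is then an eigenvector of $P$. After a further gauge transformation, it is $u_\pm$ for one of the signs.

Pair \eqref{E:un} with eigenvectors $v_n\to u_\pm$ of $(P+\lambda_n\hat b)^*$ with eigenvalues $\overline{\mu_\pm(\lambda_n)}$. Using \eqref{E:K}, we obtain
\[
\mu_\pm(\lambda_n)+ih_n=-r_n\,\frac{\langle\widehat{K(u_n)}u_n,v_n\rangle}{\langle u_n,v_n\rangle}=-r_n\,(l_1+o(1)).
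\]
The real part of this equation contradicts Lemma \ref{L:push}. So $\M(\lambda b)$ is empty, and $\lambda b$ is regular.

Now take the weight $\delta=-l_1$. The unperturbed operator $\D^+(\zp)$ is Fredholm for this weight. Hence the number
\[
N=\ind_\delta\big(\D^+(\zp)+ib'\big)+\tfrac18\sign Z
\]
is the same for all small perturbations $b'$. For $b'=c\,e^1$ with small $c\ne0$, exactly one spectral point lies between the circles $|z|=1$ and $|z|=e^\delta$. Thus $N=l_1$ by \eqref{E:jump} and \eqref{E:w0}. For $b'=\lambda b$, there are no spectral points between these circles by Lemma \ref{L:push}. Thus $w(\lambda b)=N=l_1$.
\end{proof}

This proves that $\lsw(X)=-l_1$ when $\theta\ne0$.

If $\theta=0$, we return to the monopole of Proposition \ref{P:one}. The determinant line of $\LL_0$ is oriented by the homology orientation and the complex structure on spinors. The sign of the monopole is found by transporting this orientation along $\LL_\lambda$ to the invertible operator $\LL_1$. The summand $\ker\Pi$ does not contribute, because all the $\LL_\lambda$ are invertible on it.

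On $\im\Pi$, the monopole and the operators $\LL_\lambda$ do not involve the lattice. They are defined for any $T>0$ and any invertible traceless diagonal $L$ commuting with $R$, and they vary continuously with $(T,L,\theta)$. For all such data, $\LL_1$ is invertible by Lemma \ref{L:ode}. The $1$-form part of $\LL_0$ always has kernel $\R\,dt$ and cokernel the constant functions, since $\p_t-L$ is invertible. The sign is therefore constant under deformations of the data.

As $l_2l_3>0$, we can first deform $l_2$ and $l_3$ to $-l_1/2$. We can then deform $T$ and $\theta$ to their values for the monodromy of an Inoue surface if $l_1=1$, or for its inverse if $l_1=-1$. For those manifolds the sign is $-l_1$. This completes the proof of Theorem \ref{T:sw}.

\section{The surfaces $S^+$ and $S^-$}\label{S:pm}
These surfaces are quotients of $\{\Im w>0\}\times\C$; see \cite{I}. One first divides by a lattice in the Heisenberg group of maps $(w,v)\mapsto(w+p,\,v+qw+r)$ with $p,q,r\in\R$. The center of this lattice is generated by $v\mapsto v+\kappa$ with $\kappa>0$. One then divides by
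\[
g_0(w,v)=(\alpha w,\,v+v_0)\ \text{ for }S^+,\qquad g_0(w,v)=(\alpha w,\,-v)\ \text{ for }S^-,
\]
where $\alpha>1$ and we assume that $v_0\in\R$.

Put $w=x_1+ie^t$, $v=x_2+ie^tx_3$, $T=\ln\alpha$, and $f=t/T$. The Tricerri metric is $|\varphi^1|^2+|\varphi^2|^2$, where $\varphi^1=e^{-t}dw$ and $\varphi^2=dv-x_3\,dw$. In the notation of Section \ref{S:dolb}, its orthonormal frame consists of $\p_t$ and
\[
E_1=e^t(\p_1+x_3\p_2),\qquad E_2=\p_2,\qquad E_3=e^{-t}\p_3.
\]
These fields are divergence free. Again $d\omega=dt\wedge\omega$ and $\bar\p\bar\varphi^1=0$, but now $\bar\p\bar\varphi^2=\frac i2\,\bar\varphi^1\wedge\bar\varphi^2$. So \eqref{E:gaud} holds, and so does \eqref{E:sys} with $c=1/2$.

Assume first that $X$ is of type $S^+$. By \eqref{E:gaud}, the spectral points of $\D^+(X)$ are the numbers $\alpha^{1/4}/\bar z$, where $z$ is such that \eqref{E:sys} has a non-zero smooth solution on the infinite cyclic cover with $\psi\circ g_0=z^{-1}\psi$. We split such a solution into components on which $\p_2=ik$, with $k\in(2\pi/\kappa)\Z$.

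Components with $k=0$ are functions of $t$ and of $(x_1,x_3)$ in a $2$-torus. The map $g_0$ acts on this torus hyperbolically, with the coordinate axes as eigenlines. Hence every non-zero frequency has $\xi_1\xi_3\ne0$. As in Proposition \ref{P:spec}, the coefficient $\psi_\xi$ decays faster than any exponential and $e^t\langle\sigma_3\psi_\xi,\psi_\xi\rangle$ is monotone, so $\psi_\xi=0$. The zero frequency gives the solutions $(1,0)$ and $(0,e^{-t})$, and hence the spectral points $\alpha^{1/4}$ and $\alpha^{-3/4}$.

Let $k\ne0$. By the Stone--von Neumann theorem \cite{F}, the smooth functions on the fiber with $\p_2=ik$ form a space $\mathcal S(\R)\otimes W_k$. Here $\mathcal S(\R)$ is the Schwartz space in a variable $y$ and $0<\dim W_k<\infty$. The fields $\p_1+x_3\p_2$ and $\p_3$ act as $iky$ and $\p_y$.

Put $\delta_tF(y)=e^{-t/2}F(e^{-t}y)$. Pull-back by the monodromy rescales these two fields in the same way as $\delta_T$ does. By Schur's lemma, it equals $\delta_T\otimes U_k$ with $U_k$ unitary. The function $\Psi(t)=\delta_t\psi(t)$ then satisfies $\Psi(t+T)=z^{-1}U_k^{-1}\Psi(t)$. On $\Psi$, the fields $\p_t$, $E_1$, $E_2$, $E_3$ act as
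\[
\p_t+y\p_y+\tfrac12,\qquad iky,\qquad ik,\qquad\p_y.
\]
The coefficients no longer depend on $t$, so we can diagonalize $U_k$ and expand in Fourier series in $t$. We find that a non-zero solution exists if and only if $\alpha^\nu/z$ is an eigenvalue of $U_k$ for some $\nu\in\C$ such that the system
\[
(H+ky+1)\Psi_2=(\p_y+k)\Psi_1,\qquad(H-ky)\Psi_1+(\p_y-k)\Psi_2=0,
\]
with $H=y\p_y+\frac12-\nu$, has a non-zero Schwartz solution.

The operator $\p_y+k$ is invertible on $\mathcal S(\R)$, and
\[
(H+ky+1)(\p_y+k)=(\p_y+k)(H+ky).
\]
The first equation is therefore equivalent to $\Psi_2=(\p_y+k)F$ and $\Psi_1=(H+ky)F$ for some $F\in\mathcal S(\R)$. The second becomes
\[
H^2F+F''+\big(ky-k^2(1+y^2)\big)F=0,
\]
and the substitution $F=(1+y^2)^{\nu/2}G$ turns it into \eqref{E:SL}.

The problem \eqref{E:SL} is self-adjoint in $L^2(\R,(1+y^2)^{-1}dy)$, and it is unchanged by $(k,y)\mapsto(-k,-y)$. Its potential tends to infinity, so its eigenvalues form a discrete unbounded set. The equation is asymptotic to $G''=k^2G$, so the eigenfunctions decay exponentially with all their derivatives. Integration by parts shows that any Schwartz solution satisfies
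\[
\int(1+y^2)\,\Big|G'+\Big(k+\frac{y}{2(1+y^2)}\Big)G\Big|^2dy=\Big(\nu^2-\frac14\Big)\int\frac{|G|^2}{1+y^2}\,dy.
\]
The left hand side vanishes only for multiples of $e^{-ky}(1+y^2)^{-1/4}$, which is not a Schwartz function. Hence $\nu^2>1/4$. Both square roots $\nu$ occur, and $|z|=\alpha^\nu$. This proves Theorem \ref{T:pm} for $S^+$.

A surface of type $S^-$ is double covered by one of type $S^+$, with $g_0^2$ in place of $g_0$ and the same $\kappa$. Solutions with multiplier $z^{-1}$ for $g_0$ have multiplier $z^{-2}$ for $g_0^2$. Conversely, $g_0^*$ splits the space of the latter into eigenspaces with eigenvalues $\pm z^{-1}$. So the absolute values of the spectral points are given by the same formulas. Finally, the solutions with $|z|=1$ are the multiples of $\bar\varphi^1$, which is invariant under $g_0$. This completes the proof of Theorem \ref{T:pm}.

\end{document}
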